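\documentclass[12pt]{amsart}
\usepackage{amstext,amssymb}
\usepackage{times}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\newcommand{\kk}{{\bf k}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ZZ}{{\mathbb Z}}
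\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\nat}{\natural}

\begin{document}
\title[Rigid Cohen-Macaulay modules]
{RIGID COHEN-MACAULAY MODULES OVER NON-ISOLATED SINGULARITIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 13C14, 13D10, 14B05, 12H05}
\maketitle

\tableofcontents

\section*{Introduction}

A basic principle of Representation Theory is that objects without
deformations are scarce. A module $M$ is called rigid if
$\Ext^1(M,M)=0$. A finite dimensional algebra has only finitely many
rigid modules of each dimension, because each of them has an open
orbit in a scheme of finite type. Over a local ring of positive
dimension the role of the finite dimensional modules is played by the
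maximal Cohen-Macaulay (MCM) modules, and those of a given
multiplicity are no longer the points of a scheme of finite type. Dao
and Shipman conjectured that the principle survives, \cite{DS17},
Section 4: {\em a complete Noetherian local ring has, up to
isomorphism, only finitely many rigid MCM modules of multiplicity at
most a given integer.}

They proved this for completions of graded algebras with an isolated
singularity, \cite{DS17}, Corollary B. In dimension one there is a
parallel result of Eisele on rigid lattices over orders,
\cite{Eis22}. Here we establish the conjecture for a class of graded
rings whose singular loci have arbitrary dimension.

\begin{maintheorem}
Let $\kk$ be an algebraically closed field of characteristic zero, let
$R=\bigoplus_{n\ge 0}R_n$ be a finitely generated graded
$\kk$-algebra with $R_0=\kk$, and let $\widehat R$ be its completion
at the vertex. Assume that the complete local rings of $\Spec(R)$ at
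its closed points fall into finitely many isomorphism classes of
$\kk$-algebras. Then, for every $e$, there are only finitely many
isomorphism classes of rigid MCM $\widehat R$-modules of multiplicity
at most $e$.
\end{maintheorem}

The ring need not be reduced or Cohen-Macaulay. The conclusion holds
in particular for toric rings, rings of invariants of linear
representations of reductive groups, generic determinantal rings,
cones over Schubert varieties, quotients by monomial ideals, subspace
arrangements and conical symplectic singularities,
Corollary~\ref{main-cor}. It is a special case of
Theorem~\ref{main}, which applies to every graded $R$. There we attach
to $R$ an integer $h(R)\ge 1$, equal to $1$ in all the above cases,
and we prove finiteness for the MCM modules with $\Ext^q(M,M)=0$ for
$1\le q\le h(R)$. We do not prove the conjecture in its full
generality: the rings with $h(R)\ge 2$, the non-graded rings and the
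rings of positive or mixed characteristic are not covered.

The proof in \cite{DS17} starts from an observation of Karroum: a
large gap between the degrees of the generators of a graded MCM module
exhibits it as an extension of two smaller MCM modules. Over an
isolated singularity the relevant $\Ext^1$ has finite length, so the
extension splits if the gap is large enough. We start from the same
filtration. However, along a singular locus of positive dimension
there are non-split extensions with arbitrarily large gaps, and the
splitting has to come from rigidity. We use rigidity twice. First, it
makes the leading extension class satisfy a system of linear
differential equations along the singular locus. As in Fuchs'
relation, a solution of large degree forces a large local exponent
along some divisor, and this exponent produces endomorphisms of the
truncations of the module along that divisor. Second, rigidity lifts
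these truncated endomorphisms to true ones. A true endomorphism kills
the leading extension class, whereas ours act on it through the
exponent. This is the required contradiction.

\medskip
In Section~\ref{sec-hol} we recall K. Saito's notion of holonomic
singularity, we define $h(R)$ and we give examples. In
Section~\ref{sec-lim} we replace a sequence of graded MCM modules of
bounded multiplicity by a single module $\cM$ over a graded
ultrapower of $R$, and we describe the filtration of $\cM$ defined by
the infinite gaps.

Section~\ref{sec-lift} is devoted to the lifting problem. We show in
Theorem~\ref{lifting} that an endomorphism of a sufficiently deep
truncation of $\cM$ agrees, on a prescribed shallower truncation, with
an endomorphism of $\cM$. Statements of this kind go back to Maranda
and are classical for isolated singularities, see \cite{Yos90},
Chapter 6. The point here is that the loss of precision occurs only in
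the directions transverse to the singular locus.

In Section~\ref{sec-exp} we collect what we need about formal
differential modules and we find the divisor with a large exponent,
Proposition~\ref{fuchs}. In Section~\ref{sec-fin} we bound the degrees
of the generators of the indecomposable modules,
Theorem~\ref{width}, and we deduce the finiteness results.

\medskip
\section{Holonomic singularities.}
\label{sec-hol}

We fix an algebraically closed field $\kk$ of characteristic zero and
a finitely generated commutative graded $\kk$-algebra
$R=\bigoplus_{n\ge0}R_n$ with $R_0=\kk$. We write $\mm$ for its
homogeneous maximal ideal, $\widehat R$ for its $\mm$-adic completion,
$X=\Spec(R)$ and $d=\dim R$. A finitely generated graded $R$-module
$M$ is MCM if it has depth $d$. Equivalently, $M$ is free over
$S=\kk[t_1,\dots,t_d]$ for one, or every, homogeneous system of
parameters $t_1,\dots,t_d$. We denote by $e(M)$ the multiplicity of
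$M$ with respect to $\mm$. The {\em width} of $M$ is the difference
between the largest and the smallest degree occurring in $M/\mm M$.

The module $\Theta=\Der_\kk(R)$ is generated by finitely many
homogeneous derivations. Given a closed point $x\in X$, let
$\Theta(x)\subset T_xX$ be the space of values at $x$ of the elements
of $\Theta$. The condition $\dim\Theta(x)\le j$ is the vanishing of
some minors, so it defines a closed subset $X_j\subset X$ whose
formation commutes with extensions of the ground field. The next
notion comes from \cite{Sai80}.

\begin{definition}
An open subset $U\subset X$ is holonomic if $\dim(X_j\cap U)\le j$ for
all $j\ge0$. We denote by $h(R)$ the least integer $h\ge 1$ for which
there is a closed subset $Z\subset X$, defined by a homogeneous ideal,
such that $\dim Z\le h$ and $X\setminus Z$ is holonomic.
\end{definition}

The smooth locus is holonomic, so $h(R)\le\max\{1,\dim\Sing(X)\}$. If
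$X$ is holonomic then $h(R)=1$.

\begin{proposition}
\label{types}
If the complete local rings of $X$ at its closed points fall into
finitely many isomorphism classes of $\kk$-algebras, then $X$ is
holonomic.
\end{proposition}
\begin{proof}
Let $Y$ be the set of closed points whose complete local ring lies in
a given class. By \cite{CH22}, Theorems A and B, the algebraic version
of a theorem of Ephraim, $Y$ is a smooth locally closed subvariety,
and at every $x\in Y$ the formal germ of $X$ is the product of the
formal germ of $Y$ and another germ. Since
$\Der_\kk(\widehat{\cO}_{X,x})=\Theta\otimes_R\widehat{\cO}_{X,x}$, we
get $\dim\Theta(x)\ge\dim_xY$. Hence $\dim(X_j\cap Y)\le j$, and there
are finitely many sets $Y$.
\end{proof}

\begin{example}
\label{examples}
$X$ is holonomic in the following cases.
\begin{enumerate}
\item An algebraic group acts on $X$ with finitely many orbits. Indeed,
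$\Theta(x)$ contains the tangent space to the orbit of $x$. This
covers positive affine semigroup rings, normal or not, quotients of
polynomial rings by monomial ideals, generic determinantal and Pfaffian
rings, and affine cones over Schubert varieties.
\item $R=\kk[V]^G$, where $V$ is a representation of a reductive group
$G$. By Luna's slice theorem, \cite{Lun73},
Proposition~\ref{types} applies.
\item $X$ is a finite union of linear subspaces. The germ of $X$ at $x$
depends only on the set of subspaces containing $x$.
\item $X$ is a conical symplectic singularity. It has finitely many
symplectic leaves, \cite{Kal06}, and their tangent spaces are spanned
by Hamiltonian vector fields.
\end{enumerate}
\end{example}

From now on we put $h=h(R)$, and we fix a subset $Z$ as in the
definition which contains the vertex of $X$.

\begin{lemma}
\label{stable}
Let $\kk'\supset\kk$ be an algebraically closed field and let
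$\mathfrak P$ be a prime ideal of $R'=R\otimes_\kk\kk'$ which is stable
under $\Theta$. If $V(\mathfrak P)\not\subset Z_{\kk'}$, then
$\mathfrak P=\fp R'$ for a $\Theta$-stable prime $\fp\subset R$, and
the image of $\Theta$ spans the space of $\kk$-derivations of the field
of fractions of $R/\fp$.
\end{lemma}
\begin{proof}
Let $j$ be the dimension of $V=V(\mathfrak P)$. The elements of
$\Theta$ are tangent to $V$. So the smooth locus of $V$, and hence $V$,
lies in $(X_j)_{\kk'}$. Since $X\setminus Z$ is holonomic, $V$ is an
irreducible component of $(X_j)_{\kk'}$, and therefore it is defined
over $\kk$. For the same reason $V\not\subset(X_{j-1})_{\kk'}$, so
$\Theta(x)=T_xV$ at a general point $x$ of $V$.
\end{proof}

Derivations act on matrices entry by entry. The following lemma is the
usual fact that a rigid module has a connection along every vector
field.

\begin{lemma}
\label{connection}
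Let $F_2\stackrel{\psi}{\to}F_1\stackrel{\varphi}{\to}F_0$ be the
beginning of a finitely generated graded free resolution of a rigid
module $M$. For every homogeneous $\theta\in\Theta$ there are
endomorphisms $A$ of $F_0$ and $B$ of $F_1$, homogeneous of the same
degree as $\theta$, such that
\begin{equation}
\label{eq-conn}
\theta(\varphi)+A\varphi-\varphi B=0 .
\end{equation}
\end{lemma}
\begin{proof}
From $\varphi\psi=0$ we get
$\theta(\varphi)\psi=-\varphi\,\theta(\psi)$. Thus $\theta(\varphi)$
induces a cocycle in $\Hom(F_1,M)$, and \eqref{eq-conn} says that this
cocycle is a coboundary.
\end{proof}

\medskip
\section{Limits of graded Cohen-Macaulay modules.}
\label{sec-lim}

We fix a non-principal ultrafilter on $\mathbb N$; the words ``almost
all'' refer to it. Let $\kk_\nat$ and $\ZZ_\nat$ be the ultrapowers of
$\kk$ and $\ZZ$. The field $\kk_\nat$ is algebraically closed, and
since the characteristic is zero we have
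\begin{equation}
\label{eq-integers}
\ZZ_\nat\subset\kk_\nat,\qquad \ZZ_\nat\cap\kk=\ZZ .
\end{equation}
Given a sequence of graded vector spaces $N_i$, we denote by
$(N_i)_\nat$ the $\ZZ_\nat$-graded vector space whose component of
degree $\nu=(\nu_i)$ is the ultraproduct of the spaces
$(N_i)_{\nu_i}$. This construction is exact. For a constant sequence we
write $N_\nat$. Then $R_\nat$ is a ring on which $\Theta$ acts by
derivations, and a sequence of graded $R$-modules gives a graded
$R_\nat$-module.

The {\em level} of a homogeneous element is the class of its degree in
the ordered group $\ZZ_\nat/\ZZ$. Grouping the degrees by levels we get
$$
R_\nat=\bigoplus_{\alpha\ge0}R_\nat^\alpha,\qquad
\bar R:=R_\nat^0=R\otimes_\kk\kk_\nat .
$$
The ring $\bar R$ is Noetherian. It is also the quotient of $R_\nat$ by
the ideal $R_\nat^+=\bigoplus_{\alpha>0}R_\nat^\alpha$, which lies in
$\mm^nR_\nat$ for all $n$. We use the same notation for other graded
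$\kk$-algebras.

\begin{lemma}
\label{flat}
$(1)$ If $N$ is a finitely generated graded $R$-module then
$N_\nat=N\otimes_RR_\nat$.

\noindent $(2)$ The functor $-\otimes_{\bar R}R_\nat$ is exact on
finitely generated graded $\bar R$-modules.
\end{lemma}
\begin{proof}
$(1)$ follows from a presentation of $N$. Part $(2)$ is the graded form
of a result of \cite{DS84}. A homogeneous matrix over $\bar R$ is
represented by a sequence of matrices over $R$ of fixed size and fixed
degrees. By Hermann's bounds, \cite{Her26}, their kernels are generated
by a bounded number of homogeneous vectors of bounded degree. Hence the
kernel of the matrix over $R_\nat$ is generated by vectors with entries
in $\bar R$. Applied to a presentation of $N$, this gives
$\Tor_1^{\bar R}(N,R_\nat)=0$.
\end{proof}

In the rest of this section and in the next one, $(M_i)$ is a sequence
of non-zero graded MCM $R$-modules of bounded multiplicity. Let
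$F_{i,\bullet}$ be the minimal graded free resolution of $M_i$. We put
$$
\cM=(M_i)_\nat,\quad \cF_q=(F_{i,q})_\nat,\quad
\bar M=\cM/R_\nat^+\cM,\quad \bar F_q=\cF_q/R_\nat^+\cF_q .
$$
Part $(2)$ of the next result is the limit form of Karroum's
filtration, see \cite{DS17}, Section 3.

\begin{proposition}
\label{limit}
$(1)$ Let $S=\kk[t_1,\dots,t_d]$ be generated by a homogeneous system
of parameters of $R$. Then $\cM$ is a free $S_\nat$-module of finite
rank.

\noindent $(2)$ Let $\bar M=N_1\oplus\dots\oplus N_s$ be the
decomposition of $\bar M$ by levels, in increasing order. There is a
filtration $0=\cM_0\subset\dots\subset\cM_s=\cM$ by
$R_\nat$-submodules with
$\cM_j/\cM_{j-1}\cong N_j\otimes_{\bar R}R_\nat$.

\noindent $(3)$ $\cF_\bullet$ and $\bar F_\bullet$ are resolutions of
$\cM$ and $\bar M$ by free modules of finite rank over $R_\nat$ and
$\bar R$ respectively, and
$$\Ext^q_{R_\nat}(\cM,\cM)=(\Ext^q_R(M_i,M_i))_\nat .$$
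\end{proposition}
\begin{proof}
$(1)$ If $\mm^a\subset(t)=(t_1,\dots,t_d)$, then the rank of $M_i$ over
$S$ is at most $a^de(M_i)$. So this rank is constant for almost all
$i$, and homogeneous bases of the $M_i$ give a homogeneous basis of
$\cM$.

\noindent $(2)$ Let $\beta_1<\dots<\beta_s$ be the levels of the
elements of this basis, and let $\cM_j$ be the $S_\nat$-span of those
of level at most $\beta_j$. Multiplication by $\bar R$ preserves
levels, and $S_\nat$ has no negative levels, so $\cM_j$ is stable under
$\bar R$. By Lemma~\ref{flat} $(1)$, applied to $S$, we have
$R_\nat=\bar R\otimes_{\bar S}S_\nat$. Hence $\cM_j$ is an
$R_\nat$-submodule. The part of level $\beta_j$ of $\cM_j/\cM_{j-1}$ is
$N_j$, and
$\cM_j/\cM_{j-1}=N_j\otimes_{\bar S}S_\nat=N_j\otimes_{\bar R}R_\nat$.

\noindent $(3)$ Since $t_1,\dots,t_d$ is a regular sequence on $M_i$,
the Betti numbers over $R$ satisfy
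$$b_q(M_i)\le b_q(M_i/(t)M_i)\le \dim_\kk(M_i/(t)M_i)\,b_q(\kk).$$
So they are bounded for each $q$. This gives the assertions on
$\cF_\bullet$ and on $\Ext$. By Lemma~\ref{flat} $(2)$, a graded free
resolution of $N_j$ induces one of $N_j\otimes_{\bar R}R_\nat$, so
$\Tor_q^{R_\nat}(N_j\otimes_{\bar R}R_\nat,\bar R)=0$ for $q>0$. By
$(2)$ the same holds for $\cM$, and thus $\bar F_\bullet$ resolves
$\bar M$.
\end{proof}

We fix homogeneous bases of the modules $F_{i,q}$. They give bases of
the $\cF_q$, and we write $\varphi:\cF_1\to\cF_0$ and
$\psi:\cF_2\to\cF_1$ for the matrices of the first two differentials.

Let $D=\bigoplus_{\alpha\ge0}D^\alpha$ be an $R_\nat$-algebra with a
compatible grading by levels. A matrix over $D$ is a finite sum
$Y=\sum_\alpha Y^\alpha$, where $Y^\alpha$ has entries in $D^\alpha$.
We call $\bar Y=Y^0$ the {\em constant term} of $Y$.

\begin{definition}
A matrix $Y:\cF_p\otimes D\to\cF_q\otimes D$ is adapted if the map that
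it defines preserves levels.
\end{definition}

The matrices $\varphi$ and $\psi$ are adapted. If $Y$ is adapted, then
$Y^\alpha=0$ unless $\alpha$ is the difference of the levels of two
basis elements. So only a fixed finite set of levels can occur, and a
square adapted matrix with constant term $1$ has an adapted inverse.

\medskip
\section{Lifting truncated endomorphisms.}
\label{sec-lift}

We put
$$\cE=\Ext^1_{\bar R}(\bar M,\bar M).$$
In this section we fix a homogeneous system of parameters
$z_1,\dots,z_c,w_1,\dots,w_r$ of $R$ such that {\em some power of each
$z_j$ annihilates $\cE$}. We allow $c=0$ and $r=0$. We write
$T=\kk[w_1,\dots,w_r]$, and $z^n$ for the sequence
$z_1^n,\dots,z_c^n$. By Proposition~\ref{limit} $(1)$, the sequence
$z^n$ is regular on $\cM$, and $\cM/(z^n)\cM$ is free over the domain
$T_\nat$.

Since $R_\nat$ is not Noetherian, we need a substitute for the
Artin-Rees lemma. Recall that an inverse system $(H_n)$ is {\em
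pro-zero} if for each $m$ there is $n\ge m$ such that $H_n\to H_m$
vanishes. This property passes to subquotients and to extensions. Given
an $\bar R$-module $N$, the Koszul homology modules $H_p(z^n;N)$ form
an inverse system. We denote by $\Gamma(N)$ the submodule of elements
killed by a power of the ideal $(z)$.

\begin{definition}
An $\bar R$-module $N$ is admissible if
\begin{enumerate}
\item[(a)] the system $H_p(z^n;N)$ is pro-zero for all $p>0$, and
\item[(b)] $\Gamma(N)\cap(z^n)N=0$ for some $n$.
\end{enumerate}
\end{definition}

Condition (b) implies that $\Gamma(N)$ is killed by a single power of
$(z)$. Any module killed by a power of $(z)$ is admissible.

\begin{lemma}
\label{admissible}
$(1)$ If $N$ is a finitely generated graded $\bar R$-module, then
$N\otimes_{\bar R}R_\nat$ is admissible.

\noindent $(2)$ An extension of admissible modules is admissible.

\noindent $(3)$ Let $N\to N'$ be a map of admissible modules whose
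image lies in $\Gamma(N')$. Then its kernel and its cokernel are
admissible.
\end{lemma}
\begin{proof}
$(1)$ The Noetherian module $N$ satisfies (a) by \cite{Gro67}, Lemma
2.5, and (b) by the Artin-Rees lemma. Both properties are preserved by
the exact functor of Lemma~\ref{flat} $(2)$.

\noindent $(2)$ Let $0\to N'\to N\to N''\to0$ be exact, with $N'$ and
$N''$ admissible. Condition (a) follows from the long exact sequence.
Choose $m$ as in (b) for $N'$. Then choose $n\ge m$ as in (b) for $N''$
and such that $H_1(z^n;N'')\to H_1(z^m;N'')$ is zero. An element
$x\in\Gamma(N)\cap(z^n)N$ maps to zero in $N''$, so $x\in N'$. Its
class in $N'/(z^n)N'$ comes from $H_1(z^n;N'')$. Therefore
$x\in\Gamma(N')\cap(z^m)N'=0$.

\noindent $(3)$ The image $I$ is killed by a power of $(z)$, so it is
admissible. The kernel satisfies (a) by the long exact sequence, and it
inherits (b) from $N$. For large $n$ the map
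$I=I/(z^n)I\to N'/(z^n)N'$ is injective, by (b). Hence the long exact
sequence gives (a) for $N'/I$. Finally, $\Gamma(N'/I)=\Gamma(N')/I$,
and $\Gamma(N')\cap((z^n)N'+I)=I$ for large $n$.
\end{proof}

\begin{proposition}
\label{ext-adm}
The $\bar R$-module $\Ext^q_{R_\nat}(\cM,\cM)$ is admissible for all
$q$.
\end{proposition}
\begin{proof}
Let us call $\cM_j/\cM_{j'}$, $j'<j$, a piece with $j-j'$ layers. Every
piece has a resolution by free modules of finite rank, so $\Ext$
between pieces commutes with localization. For pieces with one layer,
Lemma~\ref{flat} gives
$$
\Ext^q_{R_\nat}(N_j\otimes R_\nat,N_{j'}\otimes R_\nat)
=\Ext^q_{\bar R}(N_j,N_{j'})\otimes_{\bar R}R_\nat .
$$
These modules are admissible, and for $q=1$ they vanish after inverting
any one of $z_1,\dots,z_c$. Hence $\Ext^1$ between any two pieces
vanishes after such a localization.

We prove that $\Ext^q$ between two pieces is admissible by induction on
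their total number of layers. A piece with several layers is an
extension of two smaller pieces, and this extension splits after
inverting any one of $z_1,\dots,z_c$. Consider the associated long
exact sequence, in either variable. Its connecting maps are maps of
admissible modules, by induction, and each has its image in $\Gamma$ of
the target. Lemma~\ref{admissible} $(3)$ and $(2)$ complete the
induction.
\end{proof}

\begin{theorem}
\label{lifting}
Assume that $\Ext^q_R(M_i,M_i)=0$ for $1\le q\le h$ and all $i$. For
every $m\ge1$ there is $n\ge m$ with the following property. Let
$f=f_1,\dots,f_t$ be a $T_\nat$-regular sequence of $t\le h$ elements
of $\bar T$. Then every $R_\nat$-linear map $\cM\to\cM/(z^n,f)\cM$
agrees modulo $(z^m,f)$ with an endomorphism of $\cM$.
\end{theorem}
\begin{proof}
For $0\le j\le t$ we put
$$E^q_{n,j}=\Ext^q_{R_\nat}\big(\cM,\cM/(z^n,f_1,\dots,f_j)\cM\big),$$
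and we denote by $C_{n,j}$ the cokernel of $\End(\cM)\to E^0_{n,j}$.
The Koszul resolution of $\cM/(z^n)\cM$ gives a spectral sequence,
compatible with the transition maps,
$$
H_p\big(z^n;\Ext^q_{R_\nat}(\cM,\cM)\big)\Longrightarrow E^{q-p}_{n,0},
\qquad 0\le p\le c .
$$
By Proposition~\ref{ext-adm} the terms with $p>0$ are pro-zero. So the
cokernel of $\Ext^q(\cM,\cM)\to E^q_{n,0}$ is pro-zero for every $q$.
By Proposition~\ref{limit} $(3)$, the systems $C_{n,0}$ and
$E^q_{n,0}$, $1\le q\le h$, are therefore pro-zero.

Since $f$ is regular on $\cM/(z^n)\cM$, there are exact sequences
$$
E^q_{n,j}\to E^q_{n,j+1}\to E^{q+1}_{n,j},\qquad
C_{n,j}\to C_{n,j+1}\to E^1_{n,j}.
$$
By induction on $j$, the systems $C_{n,j}$ and $E^q_{n,j}$,
$1\le q\le h-j$, are pro-zero. The index $n$ needed for a given $m$ is
obtained by composing the indices needed for $j=0$, so it does not
depend on $f$. The vanishing of $C_{n,t}\to C_{m,t}$ is the claim.
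\end{proof}

\medskip
\section{Formal exponents.}
\label{sec-exp}

Let $\kappa$ be a field of characteristic zero. A differential module
is a finite dimensional $\kappa((u))$-vector space $V$ with an additive
operator $\nabla$ satisfying the Leibniz rule with respect to $d/du$.
The same definition applies over the extensions
$\kappa'((u^{1/\mu}))$, where $\kappa'/\kappa$ is finite. Over such an
extension we call a differential module a {\em block of exponent}
$\lambda\in\kappa'$ if it has a basis in which the matrix of $u\nabla$
is triangular, with diagonal entries in
$\lambda+u^{-1/\mu}\kappa'[u^{-1/\mu}]$. By the Turrittin-Levelt
theorem, every differential module becomes a direct sum of blocks over
some finite Galois extension $\kappa'((u^{1/\mu}))$, see \cite{Lev75}
and \cite{PS03}, Chapter 3.

Given a $\kappa$-vector space $W$, possibly of infinite dimension,
$W((u))$ is the space of Laurent series with coefficients in $W$ and
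finite polar part. It carries the operator $d/du$.

\begin{lemma}
\label{invertible}
Let $V$ be a block of exponent $\lambda\notin\QQ$ and let $W$ be a
$\kappa'$-vector space. Then $\nabla$ is bijective on
$V\otimes W((u^{1/\mu}))$, the tensor product being taken over
$\kappa'((u^{1/\mu}))$.
\end{lemma}
\begin{proof}
By triangularity it is enough to consider the operator
$u\frac{d}{du}+\lambda+p$ on $W((u^{1/\mu}))$, with
$p\in u^{-1/\mu}\kappa'[u^{-1/\mu}]$. If $p=0$, it multiplies the
coefficient of $u^{j/\mu}$ by $\lambda+j/\mu\ne0$. If $p\ne0$, it
equals $p\,(1+p^{-1}(u\frac{d}{du}+\lambda))$. The second factor is
inverted by a geometric series, because
$p^{-1}(u\frac{d}{du}+\lambda)$ raises the order in $u$.
\end{proof}

\begin{proposition}
\label{operator}
Let $\delta$ be a derivation of the field $\kappa$. Every differential
module $V$ over $\kappa((u))$ has a linear endomorphism $\pi_V$,
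commuting with $\nabla$, such that the following properties hold.
\begin{enumerate}
\item The $\pi_V$ commute with morphisms of differential modules.
Moreover, $\pi_{V\otimes V'}=\pi_V\otimes1+1\otimes\pi_{V'}$ and
$\pi_{\Hom(V,V')}(Y)=\pi_{V'}Y-Y\pi_V$.
\item $V=\ker\pi_V\oplus\im\pi_V$, and $\nabla$ is bijective on
$\im\pi_V\otimes W((u))$ for every $\kappa$-vector space $W$.
\item If $\Omega$ is the matrix of $\nabla$ in some basis, then
$\tr\pi_V=\delta(\res_{u=0}\tr\Omega\,du)$.
\item If $\Omega$ has entries in $\kappa[[u]]$, or in $\kappa_0((u))$
for a subfield $\kappa_0$ killed by $\delta$, then $\pi_V=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
The derivation $\delta$ kills $\QQ$. It extends uniquely to every
finite extension of $\kappa$, and the extension commutes with the
$\kappa$-automorphisms. We decompose $V$ into blocks, and we let
$\pi_V$ act on a block of exponent $\lambda$ as multiplication by
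$\delta(\lambda)$.

Given blocks of exponents $\lambda$ and $\lambda'$, their tensor
product and their $\Hom$ are blocks of exponents $\lambda+\lambda'$ and
$\lambda'-\lambda$. By Lemma~\ref{invertible} there is no non-zero
morphism between them unless $\lambda'-\lambda\in\QQ$. Thus $\pi_V$
does not depend on the decomposition. It is then Galois invariant, so
it descends to $V$, and $(1)$ holds.

The image of $\pi_V$ becomes the sum of the blocks with
$\delta(\lambda)\neq0$. Hence $(2)$ follows from
Lemma~\ref{invertible} by taking Galois invariants. Formula $(3)$ is
clear in a basis formed by triangular bases of the blocks, and a change
of basis alters the residue by a rational number. In the first case of
$(4)$, $V$ has a basis killed by $\nabla$. In the second case we apply
the Turrittin-Levelt theorem over $\kappa_0((u))$: the exponents are
algebraic over $\kappa_0$, so they are killed by $\delta$.
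\end{proof}

Next we prove a version of Fuchs' relation. Let
$T=\kk[w_1,\dots,w_r]$, $r\ge1$, where all the variables have the same
degree. We put $K=\kk_\nat(w_1,\dots,w_r)$ and
$\partial_j=\partial/\partial w_j$. For a $\bar T$-module $N$ we write
$N_K=N\otimes_{\bar T}K$.

\begin{proposition}
\label{fuchs}
Let $\alpha>0$, and let $J\ne0$ be a finite dimensional $K$-subspace of
$(T^\alpha_\nat)_K$ stable under $\partial_1,\dots,\partial_r$. After
renumbering the variables, there are an irreducible polynomial
$f\in\bar T$ involving $w_1$, a constant
$\rho\in\kk_\nat\setminus\kk$, and a basis of $J$ with the following
property. If $\Omega_1$ is the matrix of $\partial_1$ in this basis,
then $\tr\Omega_1\,dw_1$ has residue $\rho$ at the roots of $f$, viewed
as a polynomial in $w_1$.
\end{proposition}
\begin{proof}
The Euler operator $\sum w_j\partial_j$ preserves $J$. It multiplies a
homogeneous element of $T_\nat$ by its total degree in
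$w_1,\dots,w_r$, which lies in $\ZZ_\nat\subset\kk_\nat$. Hence the
homogeneous components of an element of $J\cap T_\nat$ lie in $J$. So
$J$ has a basis of homogeneous elements of $T_\nat^\alpha$. Their total
degrees are positive and infinite, and by \eqref{eq-integers} their sum
$\nu$ does not belong to $\kk$.

Let $\Omega_j$ be the matrix of $\partial_j$ in this basis. Since the
$\partial_j$ commute, the rational form
$\omega=\sum_j\tr\Omega_j\,dw_j$ is closed. By the choice of the basis,
$\sum_jw_j\tr\Omega_j=\nu$. Like every closed rational $1$-form on an
affine space, $\omega$ can be written as a finite sum
$$
\omega=\sum_f\rho_f\frac{df}{f}+dg,
$$
where the $f\in\bar T$ are pairwise coprime irreducible polynomials,
$\rho_f\in\kk_\nat$ and $g\in K$. Indeed, expand the coefficient of
$dw_1$ in partial fractions. Its residues are killed by
$\partial_2,\dots,\partial_r$ because $\omega$ is closed, so they are
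constants. After subtracting a form of the above type we are left with
a closed form without $dw_1$. It does not depend on $w_1$, and
induction on $r$ applies.

Let us pull $\omega$ back to a general line $w=\tau a$,
$a\in\kk_\nat^r$. We obtain $\nu\,d\tau/\tau$, and the residue at
$\tau=\infty$ gives $\nu=\sum_f\rho_f\deg f$. Hence
$\rho_f\notin\kk$ for some $f$. We may assume that $f$ involves $w_1$.
Then $\rho_f$ is the residue of $\tr\Omega_1\,dw_1$ at its roots.
\end{proof}

\medskip
\section{Finiteness of rigid modules.}
\label{sec-fin}

Recall that $h=h(R)$.

\begin{theorem}
\label{width}
For every $e$, the indecomposable graded MCM $R$-modules $M$ with
$e(M)\le e$ and $\Ext^q_R(M,M)=0$ for $1\le q\le h$ have bounded width.
\end{theorem}
\begin{proof}
Suppose that $(M_i)$ is a sequence of such modules whose widths tend to
infinity. We use the notation of Section~\ref{sec-lim}, and we put
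$\cE=\Ext^1_{\bar R}(\bar M,\bar M)$. At least two levels occur in
$\cM/\mm\cM=(M_i/\mm M_i)_\nat$, so $s\ge2$. We reach a contradiction
in six steps.

\medskip
\noindent{\bf Step 1.} {\em Choice of a system of parameters.}

By Lemma~\ref{connection}, for every $\theta\in\Theta$ equation
\eqref{eq-conn} holds over $R_\nat$ with adapted matrices $A$ and $B$.
Taking constant terms, we see that $\theta+\bar A$ induces an operator
on $\bar M$ satisfying the Leibniz rule with respect to $\theta$. It
lifts to the resolution $\bar F_\bullet$, and so it induces such an
operator on $\cE$. Therefore the annihilator of $\cE$ is a
$\Theta$-stable homogeneous ideal. In characteristic zero its minimal
primes are also $\Theta$-stable, \cite{Sei67}. By Lemma~\ref{stable},
the components of the support of $\cE$ that are not contained in $Z$
are defined over $\kk$.

Let $\fa\subset R$ be the radical homogeneous ideal of the union of $Z$
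and these components. A power of $\fa$ annihilates $\cE$. We put
$r=\dim R/\fa$ and $c=d-r$. By prime avoidance there is a homogeneous
system of parameters $z_1,\dots,z_c,w_1,\dots,w_r$ of $R$ with
$z_j\in\fa$ and with all the $w_j$ of the same degree.
Theorem~\ref{lifting} applies to it.

\medskip
\noindent{\bf Step 2.} {\em We have $r>h$.}

Assume that $r\le h$. We apply Theorem~\ref{lifting} with $m=1$ and
$f=w_1,\dots,w_r$. The ideal $(z^n,w)R_\nat$ contains $R_\nat^+$, so
$\cM/(z^n,w)\cM=\bar M/(z^n,w)\bar M$. The projection of $\bar M$ onto
$N_1$ induces an endomorphism of this module. Hence some endomorphism
of $\cM$ induces on $\cM/\mm\cM$ the projection onto the lowest level.
The same holds for its component of degree zero. By
Proposition~\ref{limit} $(3)$, almost every $M_i$ then has an
endomorphism of degree zero which is neither nilpotent nor invertible.
The finite dimensional algebra $\End_R(M_i)_0$ is thus not local, so
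$M_i$ is decomposable. This proves Step 2.

\medskip
We now set up the notation for the remaining steps. Let
$T=\kk[w_1,\dots,w_r]$, $K_0=\kk(w_1,\dots,w_r)$ and
$K=\kk_\nat(w_1,\dots,w_r)$. The rings $R/\fa^j$ and $R/(z^j)$ are
finite over $T$. We consider the finite dimensional $K$-algebras
$\Lambda_j=(\bar R/\fa^j\bar R)_K$. By Lemma~\ref{flat} $(1)$, applied
to $T$, we have
\begin{equation}
\label{eq-base}
(R_\nat/\fa^jR_\nat)_K=\Lambda_j\otimes_K(T_\nat)_K,\qquad
R_\nat/(z^j)=\bar R/(z^j)\otimes_{\bar T}T_\nat .
\end{equation}
The primes $\fp\supset\fa$ with $\fp\cap T=0$ are those of dimension
$r$. Since $r>\dim Z$, they define components of the support of $\cE$
to which Lemma~\ref{stable} applies. In particular $\cE_K\ne0$, and the
ideal generated by $\fa$ in $R\otimes_TK_0$ is $\Theta$-stable.

Let $Q$ be the quotient of $\Hom(\bar F_1,\bar F_0)$ by the submodule
of matrices of the form $H\bar\varphi-\bar\varphi H'$. Then $\cE$ is
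the kernel of the map $Q\to\Hom(\bar F_2,\bar M)$ induced by
$Y\mapsto Y\bar\psi$. We choose integers $l\le m\le n\le n'$, in this
order, as follows.
\begin{enumerate}
\item[(i)] $\cE\cap\fa^lQ=0$.
\item[(ii)] $\bar\varphi^{-1}(\fa^m\bar F_0)\subset
\bar\psi(\bar F_2)+\fa^l\bar F_1$.
\item[(iii)] $n$ is attached to $m$ by Theorem~\ref{lifting}.
\item[(iv)] Write $(\bar R/(z^n))_K=\Lambda'\times\Lambda''$, where
$\fa$ generates a nilpotent ideal in $\Lambda'$ and the unit ideal in
$\Lambda''$. Then $\fa^{n'}\Lambda'=0$.
\end{enumerate}
The first two choices are possible by the Artin-Rees lemma. We obtain
surjections $\Lambda_{n'}\to\Lambda'\to\Lambda_m\to\Lambda_l$, and
$\cE_K$ is a subspace of $V=Q\otimes_{\bar R}\Lambda_l$.

By Lemma~\ref{stable} and Nakayama's lemma, the map
$\theta\mapsto(\theta(w_1),\dots,\theta(w_r))$ from
$\Theta\otimes_TK_0$ to $(R/\fa^{n'}\otimes_TK_0)^r$ is surjective. So
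there are $\theta_1,\dots,\theta_r\in\Theta\otimes_TK_0$ such that the
matrix $(\theta_j(w_{j'}))$ is the identity modulo $\fa^{n'}$. The
derivation $\theta_j$ acts on $\Lambda_{n'}\otimes_K(T_\nat)_K$, and by
the chain rule it acts on the second factor as $\partial_j$. By
linearity there are adapted matrices $A_j$, $B_j$ over $(R_\nat)_K$
with
\begin{equation}
\label{eq-hor}
\theta_j(\varphi)+A_j\varphi-\varphi B_j=0 .
\end{equation}
The formula $\nabla_j(Y)=\theta_j(Y)+\bar A_jY-Y\bar B_j$ defines an
operator on $V$, because $\nabla_j(\bar\varphi)=0$. It satisfies the
Leibniz rule with respect to $\partial_j$.

An endomorphism of $\cM$ is given by a pair of matrices $(P_0,P_1)$
over $R_\nat$ with $P_0\varphi=\varphi P_1$. Let $\mathcal P$ be the set
of the constant terms $(\bar P_0,\bar P_1)$ of all such pairs. An
element of $\mathcal P$ acts $K$-linearly on $V$ by
$Y\mapsto\bar P_0Y-Y\bar P_1$.

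\medskip
\noindent{\bf Step 3.} {\em There are a space $J$ as in
Proposition~\ref{fuchs} and a subspace $L\subset\cE_K$ such that $L$ is
killed by $\mathcal P$, is stable under the $\nabla_j$, and
$(L,\nabla_j)$ is dual to $(J,\partial_j)$.}

We consider the matrices $\varphi'=G\varphi G'^{-1}$, where $G$ and
$G'$ are adapted matrices over $(R_\nat)_K$ with constant term $1$.
None of them equals $\bar\varphi$. Indeed, otherwise
$\cM_K\cong\bar M_K\otimes_{\bar R}R_\nat$, and
$$
0=\Ext^1_{R_\nat}(\cM,\cM)_K=\cE_K\otimes_{\bar R}R_\nat\supset\cE_K\ne0 .
$$
Only finitely many levels occur in adapted matrices. So we may choose
$\varphi'$ such that the least positive level $\alpha$ occurring in it
is as large as possible. Let $\chi$ be the component of level $\alpha$
of $\varphi'$, and let $\xi$ be its class in
$Q_K\otimes_{\bar R}R^\alpha_\nat$.

We have $\xi\neq0$. Otherwise $\chi=\bar\varphi H'-H\bar\varphi$, where
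$H$ and $H'$ have entries of level $\alpha$. Since $\chi$ and
$\bar\varphi$ preserve levels, we may take $H$ and $H'$ adapted. Then
$(1+H)\varphi'(1+H')^{-1}$ contradicts the choice of $\varphi'$.

The component of level $\alpha$ of the equation $\varphi'(G'\psi)=0$ is
$\chi\bar\psi+\bar\varphi\,(G'\psi)^\alpha=0$. By Lemma~\ref{flat}
$(2)$ and \eqref{eq-base} we get
$$
\xi\in\cE_K\otimes_{\bar R}R^\alpha_\nat
=\cE_K\otimes_K(T^\alpha_\nat)_K\subset V\otimes_K(T^\alpha_\nat)_K .
$$
Write $\xi=\sum_p\eta_p\otimes g_p$, where the $\eta_p\in\cE_K$ are
linearly independent over $K$, and so are the
$g_p\in(T_\nat^\alpha)_K$. Let $L$ and $J$ be their respective spans.

The equations $P_0\varphi=\varphi P_1$ and \eqref{eq-hor} give equations
of the same form for $\varphi'$, in which the new matrices have the
same constant terms as $P_0,P_1,A_j,B_j$. The matrix $\varphi'$ has no
component of level strictly between $0$ and $\alpha$. So the components
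of level $\alpha$ of these equations give the following identities in
$V\otimes_K(T^\alpha_\nat)_K$:
$$
\sum_p(\bar P_0\eta_p-\eta_p\bar P_1)\otimes g_p=0,\qquad
\sum_p\nabla_j\eta_p\otimes g_p+\sum_p\eta_p\otimes\partial_jg_p=0 .
$$
The first one says that $\mathcal P$ kills $L$. Applying linear forms
on $V$ to the second one we get $\partial_jg_p\in J$, say
$\partial_jg_p=\sum_{p'}(\Omega_j)_{pp'}g_{p'}$. Then
$\nabla_j\eta_{p'}=-\sum_p(\Omega_j)_{pp'}\eta_p$. This proves Step 3.

\medskip
Let $f$ and $\rho$ be given by Proposition~\ref{fuchs} for $J$, after
renumbering the $w_j$ and the $\theta_j$. Let $\cO=\bar T_{(f)}$, and
let $\kappa=\kk_\nat(w_2,\dots,w_r)(\zeta)$, where $\zeta$ is a root of
$f$ as a polynomial in $w_1$. The substitution $w_1=\zeta+u$ identifies
the completion of $\cO$ with $\kappa[[u]]$, and $\partial_1$ with
$d/du$. For a finite dimensional $K$-space $N$ we put
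$\widehat N=N\otimes_K\kappa((u))$.

Since $\rho\in\kk_\nat\setminus\kk$ and $\kk$ is algebraically closed,
$\rho$ is transcendental over $\kk(w_2,\dots,w_r)$. We choose a
derivation $\delta$ of $\kappa$ which kills $\kk(w_2,\dots,w_r)$ and
has $\delta(\rho)=1$, and we use it in Proposition~\ref{operator}. By
Step 3,
\begin{equation}
\label{eq-trace}
\tr\pi_{\widehat L}=-\tr\pi_{\widehat J}=-1 .
\end{equation}

Put $\widehat\Lambda=\widehat\Lambda_{n'}$, a differential module for
$\theta_1$. We claim that $\pi_{\widehat\Lambda}=0$. In a basis of
$R/\fa^{n'}\otimes_TK_0$ the matrix of $\theta_1$ has entries in $K_0$.
If $\zeta$ is transcendental over $\kk(w_2,\dots,w_r)$, these entries
have no pole at $u=0$. Otherwise their Laurent coefficients lie in
$\kk(w_2,\dots,w_r)(\zeta)$, a field killed by $\delta$. In both cases
Proposition~\ref{operator} $(4)$ applies.

Let $\pi_0$ and $\pi_1$ be the operators attached to the differential
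modules
$$
(\bar F_0\otimes\widehat\Lambda,\ \theta_1+\bar A_1),\qquad
(\bar F_1\otimes\widehat\Lambda,\ \theta_1+\bar B_1).
$$
By Proposition~\ref{operator} $(1)$ they preserve levels. Since
$\pi_{\widehat\Lambda}=0$, they are $\widehat\Lambda$-linear. Moreover,
$\pi_0\bar\varphi=\bar\varphi\pi_1$, and $\pi_{\widehat V}$ is induced
by $Y\mapsto\pi_0Y-Y\pi_1$.

Let $\cT^\beta$ be the $f$-adic completion of
$T_\nat^\beta\otimes_{\bar T}\cO$. It is a $u$-adically complete
$\kappa[[u]]$-module on which $\partial_1$ acts. The operator
$\sum_j(-u)^j\partial_1^j/j!$ projects it onto
$W_\beta=\ker\partial_1$, and Taylor expansion gives
$\cT^\beta=W_\beta[[u]]$. We obtain rings graded by levels
$$
\cT=\bigoplus_{\beta\ge0}W_\beta[[u]],\qquad
\cK=\cT[1/f]=\bigoplus_{\beta\ge0}W_\beta((u)),\qquad W_0=\kappa .
$$
The natural map $(T_\nat)_K\to\cK$ commutes with $\partial_1$. It need
not be injective.

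\medskip
\noindent{\bf Step 4.} {\em There are matrices $\Pi_0$, $\Pi_1$ over
$\Lambda_{n'}\otimes_K\cK$, with constant terms $\pi_0$, $\pi_1$, such
that $\Pi_0\varphi=\varphi\Pi_1$.}

We work over $\Lambda_{n'}\otimes_K\cK$, where \eqref{eq-hor} holds for
$j=1$, and we drop the index $1$ from $\theta_1,A_1,B_1$. The adapted
endomorphisms of $\cF_0$ with entries of level $\beta$ form a space
$V_\beta\otimes W_\beta((u))$. Here $V_\beta$ is the differential
module of $\widehat\Lambda$-linear endomorphisms of
$\bar F_0\otimes\widehat\Lambda$ that lower the level by $\beta$. On
this space $\nabla H=\theta(H)+[\bar A,H]$, and $\pi_{V_\beta}$ is the
commutator with $\pi_0$.

A change of basis $G$ replaces $A$ by $G^{-1}AG+G^{-1}\theta(G)$. Take
$G=1+H$, with $H$ adapted and of level $\beta>0$. This leaves the
components of $A$ of level less than $\beta$ unchanged, and it adds
$\nabla H$ to $A^\beta$. By Proposition~\ref{operator} $(2)$ we can
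choose $H$ so that $A^\beta+\nabla H$ commutes with $\pi_0$. We treat
the finitely many levels in increasing order, and we do the same for
$B$. We get adapted matrices $G,G'$ with constant term $1$ such that
the transformed operators $\theta+A''$ and $\theta+B''$ commute with
$\pi_0$ and $\pi_1$ respectively.

The matrix $\varphi''=G^{-1}\varphi G'$ satisfies
$\theta(\varphi'')+A''\varphi''-\varphi''B''=0$. Hence so does
$Y=\pi_0\varphi''-\varphi''\pi_1$. Assume that $Y\ne0$, and let
$Y^\beta$ be its component of lowest level. Let $V'_\beta$ be the
differential module of $\widehat\Lambda$-linear maps
$\bar F_1\otimes\widehat\Lambda\to\bar F_0\otimes\widehat\Lambda$ that
lower the level by $\beta$. Then $Y^\beta$ lies in
$\im\pi_{V'_\beta}\otimes W_\beta((u))$ and it is killed by $\nabla$.
This contradicts Proposition~\ref{operator} $(2)$. So $Y=0$, and we
take $\Pi_0=G\pi_0G^{-1}$ and $\Pi_1=G'\pi_1G'^{-1}$.

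\medskip
\noindent{\bf Step 5.} {\em There is a $\kappa((u))$-linear combination
$(p_0,p_1)$ of elements of $\mathcal P$ such that $p_0$ and $\pi_0$
induce the same endomorphism of $\bar M\otimes\widehat\Lambda_m$.}

We reduce $\Pi_0$ and $\Pi_1$ to $\Lambda'\otimes_K\cK$, and we extend
them by zero over $\Lambda''\otimes_K\cK$. This gives matrices over
$\bar R/(z^n)\otimes_{\bar T}\cK$, denoted in the same way, with
$\Pi_0\varphi=\varphi\Pi_1$. For some integer $a$, the pair
$(f^a\Pi_0,f^a\Pi_1)$ comes from a pair of matrices over
$\bar R/(z^n)\otimes_{\bar T}\cT$ satisfying the same equation. Let us
put $N=\End_{\bar T}(\bar M/(z^m)\bar M)$, a finitely generated
$\bar T$-module. The constant term of the last pair induces an element
$\sigma\in N\otimes_{\bar T}\kappa[[u]]$. Let $E\subset N$ be the image
of $\End_{R_\nat}(\cM)$.

By \eqref{eq-base}, for every $j\ge1$ we have
$$
\bar R/(z^n)\otimes_{\bar T}\cT/f^j\cT
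=\big(R_\nat/(z^n,f^j)\big)\otimes_{\bar T}\cO .
$$
So our pair defines a map
$\cM\to(\cM/(z^n,f^j)\cM)\otimes_{\bar T}\cO$. Since $\cM$ is finitely
presented, its product with some element of $\bar T\setminus(f)$ comes
from a map $\cM\to\cM/(z^n,f^j)\cM$. We apply Theorem~\ref{lifting} to
the regular element $f^j$ of the domain $T_\nat$; recall that $n$ does
not depend on $j$. Reducing modulo $R_\nat^+$ we obtain
$$
\sigma\in E\otimes\kappa[[u]]+f^j\big(N\otimes\kappa[[u]]\big)
\qquad\text{for all }j .
$$
By Krull's intersection theorem, $\sigma\in E\otimes\kappa[[u]]$. Since
$\sigma$ induces $f^a\pi_0$ on $\bar M\otimes\widehat\Lambda_m$, Step 5
follows.

\medskip
\noindent{\bf Step 6.} {\em We have $\pi_{\widehat L}=0$.}

By Step 5 there is a matrix $H$ over $\widehat\Lambda_m$ with
$\pi_0-p_0=\bar\varphi H$. We have $\pi_0\bar\varphi=\bar\varphi\pi_1$
and $p_0\bar\varphi=\bar\varphi p_1$. Hence
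$\bar\varphi(\pi_1-p_1-H\bar\varphi)=0$ over $\widehat\Lambda_m$.
Condition (ii) is preserved by the flat extension
$\bar T\to\kappa((u))$. So over $\widehat\Lambda_l$ we can write
$$\pi_1-p_1=H\bar\varphi+\bar\psi H'.$$
Let $Y$ be a matrix representing an element of $L$. Since
$L\subset\cE_K$, we have $Y\bar\psi=\bar\varphi Y'$ for some $Y'$. Then
$$
(\pi_0Y-Y\pi_1)-(p_0Y-Yp_1)=\bar\varphi(HY-Y'H')-(YH)\bar\varphi
$$
vanishes in $\widehat V$. By Step 3, $p_0Y-Yp_1$ also vanishes in
$\widehat V$. Hence $\pi_{\widehat V}$ kills $\widehat L$, that is,
$\pi_{\widehat L}=0$.

\medskip
Step 6 contradicts \eqref{eq-trace}, and the theorem is proved.
\end{proof}

The passage from Theorem~\ref{width} to finiteness is the one in
\cite{DS17}.

\begin{theorem}
\label{main}
For every $e$ there are only finitely many isomorphism classes of MCM
$\widehat R$-modules $N$ of multiplicity at most $e$ such that
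$\Ext^q_{\widehat R}(N,N)=0$ for $1\le q\le h(R)$.
\end{theorem}
\begin{proof}
Keller, Murfet and Van den Bergh proved that, over an algebraically
closed field of characteristic zero, every finitely generated rigid
$\widehat R$-module is the completion of a finitely generated graded
$R$-module, \cite{KMV11}. So $N=\widehat M$, where $M$ is a graded MCM
module with the same multiplicity and the same vanishing of $\Ext$. It
is a direct sum of at most $e$ indecomposable graded modules with these
properties. Hence it is enough to prove that there are finitely many
indecomposable ones up to a shift of the grading.

Let $S\subset R$ be generated by a homogeneous system of parameters. We
shift an indecomposable $M$ so that its lowest degree is zero. By
Theorem~\ref{width} it is generated in bounded degrees over $R$, and
therefore over $S$. Its rank over $S$ is also bounded. So there are
finitely many possibilities for the underlying graded free $S$-module
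$F$. The graded $R$-module structures on $F$ extending its $S$-module
structure form a scheme of finite type, and the isomorphism classes are
the orbits of the group of degree zero automorphisms of $F$. The
cokernel of the differential of the orbit map at $M$ is
$\Ext^1_R(M,M)_0$, \cite{DS17}, Section 2. Thus the orbit of a rigid
module is open, and there are only finitely many open orbits.
\end{proof}

\begin{corollary}
\label{main-cor}
If $X$ is holonomic, then $\widehat R$ has only finitely many rigid MCM
modules of multiplicity at most $e$, for every $e$. In particular the
conjecture of Dao and Shipman holds for $\widehat R$ when $X$ has
finitely many isomorphism classes of complete local rings at closed
points, and for the completions of all the rings of
Example~\ref{examples}.
\end{corollary}
\begin{proof}
We have $h(R)=1$. Apply Theorem~\ref{main} and
Proposition~\ref{types}.
\end{proof}

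A reflexive module is called modifying if its ring of endomorphisms is
MCM. The modules that define non-commutative crepant resolutions are of
this kind.

\begin{corollary}
Assume that $X$ is holonomic, normal and regular in codimension two.
Then $\widehat R$ has only finitely many modifying MCM modules of each
rank.
\end{corollary}
\begin{proof}
Over a normal local ring that is regular in codimension two, modifying
modules are rigid, \cite{DS17}, Section 4.
\end{proof}

\begin{remark}
Holonomicity enters the proof of Theorem~\ref{width} only through
Lemma~\ref{stable}, which provides the vector fields
$\theta_1,\dots,\theta_r$ and their field of definition. If the
transversal singularities along a component of the support of $\cE$
have moduli, these vector fields do not exist and we have no
differential equation for the class $\xi$. This is why
Theorem~\ref{main} asks for more than rigidity when $h(R)\ge2$. The
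hypothesis on the characteristic is essential to
Proposition~\ref{fuchs}, where the Euler operator has to detect the
degree of a form.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CH22}
C. Chiu and H. Hauser, {\em Isosingular loci of algebraic varieties},
J. Pure Appl. Algebra {\bf 226} (2022); arXiv:2107.12961.

\bibitem{DS17}
H. Dao and I. Shipman, {\em Representation schemes and rigid maximal
Cohen-Macaulay modules}, Selecta Math. (N.S.) {\bf 23} (2017), 1--14;
arXiv:1507.06042.

\bibitem{DS84}
L. van den Dries and K. Schmidt, {\em Bounds in the theory of
polynomial rings over fields. A nonstandard approach}, Invent. Math.
{\bf 76} (1984), 77--91.

\bibitem{Eis22}
F. Eisele, {\em On the geometry of lattices and finiteness of Picard
groups}, J. Reine Angew. Math. {\bf 782} (2022), 219--233;
arXiv:1908.00129.

\bibitem{Gro67}
A. Grothendieck, {\em Local cohomology}, notes by R. Hartshorne,
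Lecture Notes in Math. 41, Springer, 1967.

\bibitem{Her26}
G. Hermann, {\em Die Frage der endlich vielen Schritte in der Theorie
der Polynomideale}, Math. Ann. {\bf 95} (1926), 736--788.

\bibitem{Kal06}
D. Kaledin, {\em Symplectic singularities from the Poisson point of
view}, J. Reine Angew. Math. {\bf 600} (2006), 135--156.

\bibitem{KMV11}
B. Keller, D. Murfet and M. Van den Bergh, {\em On two examples by
Iyama and Yoshino}, Compos. Math. {\bf 147} (2011), 591--612.

\bibitem{Lev75}
A. H. M. Levelt, {\em Jordan decomposition for a class of singular
differential operators}, Ark. Mat. {\bf 13} (1975), 1--27.

\bibitem{Lun73}
D. Luna, {\em Slices \'etales}, Bull. Soc. Math. France, M\'emoire
{\bf 33} (1973), 81--105.

\bibitem{PS03}
M. van der Put and M. F. Singer, {\em Galois theory of linear
differential equations}, Grundlehren Math. Wiss. 328, Springer, 2003.

\bibitem{Sai80}
K. Saito, {\em Theory of logarithmic differential forms and logarithmic
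vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 27}
(1980), 265--291.

\bibitem{Sei67}
A. Seidenberg, {\em Differential ideals in rings of finitely generated
type}, Amer. J. Math. {\bf 89} (1967), 22--42.

\bibitem{Yos90}
Y. Yoshino, {\em Cohen-Macaulay modules over Cohen-Macaulay rings},
London Math. Soc. Lecture Note Ser. 146, Cambridge Univ. Press, 1990.

\end{thebibliography}

\end{document}
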